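\documentclass[DIV=15,abstract=true]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{propositionalph}[theoremalph]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
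\newcommand{\mO}{\mathcal{O}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Xb}{\overline{X}}

\title{On units and Picard groups of Deligne--Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of Barinaga's recursive formula for the rational Picard groups of Deligne--Lusztig varieties.
It treats all types at once and uses neither \'etale nor motivic cohomology.
The main step is to show that a Deligne--Lusztig variety attached to a non-Coxeter word of full support has only constant units, which we do by intersecting a principal divisor with curves in the boundary.
This also shows that the vanishing hypotheses in the formula hold automatically outside the Coxeter case.
\end{abstract}

\tableofcontents

\section{Introduction}

The varieties introduced by Deligne and Lusztig in \cite{DL} carry an action of a finite group of Lie type, so their Picard groups give representations of that group.
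Hansen studied these Picard groups for Coxeter elements in classical type \cite{Hansen}.
Barinaga \cite{Bar} recently found a formula that computes them recursively, after tensoring with $\Ql$, by shortening the underlying word.
The purpose of this note is to give a short proof of that formula.

Let $G$ be a connected reductive group over $\F=\overline{\F}_p$ with connected Dynkin diagram, and let $F$ be an endomorphism of $G$ of which some power is a Frobenius endomorphism.
The Suzuki and Ree groups are included.
Write $S$ for the set of simple reflections, $\varphi\colon S\to S_F$ for the map to the set of $F$-orbits, and $F^+$ for the free monoid on $S$.
A word $w\in F^+$ defines a variety $X(w)$ with a smooth compactification $\Xb(w)$.
The \emph{$F$-support} $\supp_F(w)$ is the set of orbits of the letters of $w$.
It is \emph{full} if it equals $S_F$, and $w$ is \emph{$F$-Coxeter} if every orbit occurs exactly once.
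For an $F$-stable $I\subset S$, put $i_I=\Ind_{P_I^F}^{G^F}\1$.

The following is the main theorem of \cite[Section 4.5]{Bar}, with the hypotheses of the first part weakened.

\begin{theoremalph}\label{thmA}
Let $s\in S$ and $v\in F^+$, and assume that the $F$-support of $w=svF(s)$ is full.
\begin{enumerate}
\item If $\CH^1(X(vF(s)),1)_{\Ql}=0$, which is the case whenever $vF(s)$ is not $F$-Coxeter, then as $G^F$-representations
\[
\Pic(X(w))_{\Ql}\cong \Pic(X(vF(s)))_{\Ql}\oplus \bigl(i_{\varphi^{-1}(\supp_F(v))}/\1\bigr).
\]
\item If $vF(s)$ is $F$-Coxeter and $\overline{X(vF(s))}$ denotes the closure in the flag variety, then as $G^F$-representations
\[
\Pic(X(w))_{\Ql}\cong \Pic\bigl(\overline{X(vF(s))}\bigr)_{\Ql}\Big/\Bigl(\1\oplus\bigoplus_{J\in S_F\setminus\{F\cdot s\}} i_{\varphi^{-1}(S_F\setminus\{J\})}\Bigr).
\]
\end{enumerate}
\end{theoremalph}

In \cite{Bar}, the first part also assumes $\CH^1(X(w),1)_{\Ql}=0$.
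The difficulty there lies in the second part, where such a vanishing has to be proved.
It is deduced, through the Beilinson--Lichtenbaum conjecture, from a vanishing result for $\ell$-adic cohomology in degree one.
That result in turn uses Lusztig's description of the unipotent quotients of Coxeter varieties, his determination of their cohomology \cite{Lus}, and a case distinction by type.
We replace all of this by a direct proof of the following statement.

\begin{propositionalph}\label{propB}
If $w\in F^+$ has full $F$-support and is not $F$-Coxeter, then $\mO(X(w))^\times=\F^\times$.
\end{propositionalph}

The idea is to record the orders of a unit along the boundary of $\Xb(w)$ as functions on $G^F/B^F$, one for each letter of $w$.
A letter whose orbit is repeated gives a constant function.
Since a principal divisor has degree zero on every curve, constancy spreads along the edges of the Dynkin diagram.
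So the divisor of the unit is $G^F$-invariant, and the Lang--Steinberg theorem forces it to vanish.
Theorem~\ref{thmA} then follows by counting boundary components on a $\Pro^1$-bundle.
This last step also avoids the universal homeomorphisms and partial compactifications used in \cite{Bar}.

Several ingredients are classical.
The $\Pro^1$-bundle goes back to the proof of \cite[Theorem 1.6]{DL}, and appears in the form we need in \cite[Lemma 4.1.1]{Wang}.
Lemma~\ref{invariant} uses the Lang covering of \cite[1.11]{DL}; its cohomological counterpart is \cite[Proposition 3.3.14]{DMR}, which is used in \cite{Bar}.
Comparing the varieties of subwords through their common $F$-fixed points is a device from the irreducibility proof of Bonnaf\'e and Rouquier \cite{BR}.
The description of the boundary of a Coxeter variety by the Tits building is well known, and is applied to surfaces in \cite{GS}.
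To our knowledge, the argument of Section~\ref{sec:general} is new, as is Proposition~\ref{propB} in this generality.

Section~\ref{sec:DL} collects the standard facts that we use.
We prove Proposition~\ref{propB} in Section~\ref{sec:units} and Theorem~\ref{thmA} in Section~\ref{sec:pic}.
No result of \cite{Bar} is used.

\subsection*{AI statement}

This note, including its proofs, was written by an AI system.

\subsection{Notation and conventions}

\begin{itemize}
\item Varieties are reduced and defined over $\F$. We fix a prime $\ell\neq p$ and write $M_{\Ql}=M\otimes_\Z\Ql$.
\item Representations of $G^F$ over $\Ql$ are semisimple, so finite-dimensional direct summands can be cancelled. An isomorphism $V''\cong V/V'$ means $V\cong V'\oplus V''$.
\item For smooth $Y$ one has $\CH^1(Y,1)\cong\mO(Y)^\times$ by \cite[Theorem 6.1]{Bloch}. Higher Chow groups enter only through this identification.
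\end{itemize}

\section{Deligne--Lusztig varieties}\label{sec:DL}

\subsection{Finite groups of Lie type}

Fix an $F$-stable Borel subgroup $B=UT$, with unipotent radical $U$ and $F$-stable maximal torus $T$.
Let $X=G/B$.
For $I\subset S$, let $P_I$ be the standard parabolic subgroup and $\pi_I\colon X\to G/P_I$ the projection, so that $F\circ\pi_I=\pi_{F(I)}\circ F$.
For $s\in S$ with simple root $\alpha_s$, the map $\pi_s=\pi_{\{s\}}$ is a Zariski locally trivial $\Pro^1$-bundle.

We use two facts from \cite[Chapter 4]{DMbook}.
The first is the Lang--Steinberg theorem: if $H$ is a connected linear algebraic group and some power of $F'\colon H\to H$ is a Frobenius endomorphism, then $h\mapsto h^{-1}F'(h)$ is a surjective \'etale Galois covering with group $H^{F'}$.
In particular $X^F=G^F/B^F$.
The second is the relative $BN$-pair of $G^F$.
It shows that the subgroups $P_J^F$ with $J\in S_F$ generate $G^F$, and that $P_J^F$ contains a representative of the longest element of the reflection group generated by $J$.

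\subsection{The compactification and its boundary}

\begin{definition}
For $w=s_1\cdots s_r\in F^+$, let
\[
\Xb(w)=\{(x_0,\dots,x_r)\in X^{r+1}: \pi_{s_j}(x_{j-1})=\pi_{s_j}(x_j)\text{ for }1\le j\le r,\ x_r=F(x_0)\}.
\]
Let $D_j\subset\Xb(w)$ be the locus $x_{j-1}=x_j$, and let $X(w)$ be the complement of $D_1\cup\dots\cup D_r$.
We put $I(w)=\varphi^{-1}(\supp_F(w))$, and regard $X^F$ as a subset of $\Xb(w)$ via the diagonal.
\end{definition}

The only deeper input that we need is the usual description of irreducible components.

\begin{proposition}[Deligne--Lusztig, Digne--Michel, Digne--Michel--Rouquier]\label{standard}
The variety $\Xb(w)$ is smooth and projective of pure dimension $r$.
The map $x\mapsto\pi_{I(w)}(x_0)$ sends it onto $G^F/P_{I(w)}^F$, and the fibres are its irreducible components.
\end{proposition}

\begin{proof}
See \cite[Lemma 9.11]{DL} and \cite[Propositions 2.3.5, 2.3.6]{DMR} for the first assertion.
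The second is the reduction to a Levi subgroup \cite[Proposition 2.3.8]{DMR} combined with the irreducibility criterion \cite[Proposition 8.4]{DM}; see also \cite{BR} and \cite[Proposition 2.3.3]{Wang}.
\end{proof}

Thus the components are disjoint and are permuted transitively by $G^F$.
For $g\in G^F$, the component through $gB$ meets $X^F$ in $gP_{I(w)}^F/B^F$.

Any intersection of some of the $D_j$ is the compactified variety of the word obtained by deleting the corresponding letters, so Proposition~\ref{standard} applies to it.
In particular the $D_j$ are divisors, and no two of them share a component.
Let $\Div_\partial(w)$ be the free abelian group on all their components, and let $w^{(j)}$ be $w$ with its $j$-th letter deleted.
Then
\begin{equation}\label{boundary}
\Div_\partial(w)_{\Ql}\cong\bigoplus_{j=1}^r i_{I(w^{(j)})}.
\end{equation}
If $w$ has full $F$-support, then $\Xb(w)$ is irreducible, and we have the usual exact sequence of $G^F$-modules
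\begin{equation}\label{sequence}
0\to\mO(X(w))^\times/\F^\times\xrightarrow{\ \divi\ }\Div_\partial(w)\to\Pic(\Xb(w))\to\Pic(X(w))\to0.
\end{equation}
Its first term is free and $\F^\times$ is torsion.
Hence $\CH^1(X(w),1)_{\Ql}=0$ if and only if $\mO(X(w))^\times=\F^\times$.

\begin{rem}\label{closure}
If the letters of $w$ are distinct, then $x\mapsto x_0$ identifies $\Xb(w)$ with the closure $\overline{X(w)}\subset X$; see \cite[Proposition 2.2.16]{DMR}.
Indeed, for $u\in S$ the sequence $\pi_{S\setminus\{u\}}(x_j)$ can change only at the step with $s_j=u$, so each term is the image of $x_0$ or of $F(x_0)$.
As $X\to\prod_u G/P_{S\setminus\{u\}}$ is a closed immersion, so is $x\mapsto x_0$.
\end{rem}

\section{Units}\label{sec:units}

Throughout this section, $w=s_1\cdots s_r$ has full $F$-support.

\subsection{The invariant case}

\begin{lemma}\label{invariant}
Every $G^F$-invariant unit on $X(w)$ is constant.
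\end{lemma}

\begin{proof}
Choose representatives $\dot s_j\in N_G(T)$ and put $n=\dot s_1\cdots\dot s_r$.
For $u\in U^{r+1}$, put $\mu(u)=u_0\dot s_1u_1\cdots\dot s_ru_r$.
By Lang--Steinberg,
\[
Z=\{(g,u)\in G\times U^{r+1}: g^{-1}F(g)=\mu(u)\}
\]
is a $G^F$-torsor over the affine space $U^{r+1}$.
So every invariant unit on $Z$ is constant.
It therefore suffices to show that the equivariant morphism $Z\to X(w)$ given by
\begin{equation}\label{param}
x_0=gB,\qquad x_j=gu_0\dot s_1\cdots u_{j-1}\dot s_jB\quad(1\le j\le r)
\end{equation}
is surjective.

Let $x\in X(w)$.
Since $P_{\{s\}}\setminus B=U\dot sB$, we can choose $g,u_0,\dots,u_{r-1}$ successively so that \eqref{param} holds.
The condition $x_r=F(x_0)$ then gives $g^{-1}F(g)=\mu(u)h$ for some $u_r\in U$ and $h\in T$.
For $\tau\in T$, replace $g$ by $g\tau$ and conjugate the $u_j$ by the elements of $T$ that arise when $\tau^{-1}$ is moved through the product $\mu(u)$.
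This preserves \eqref{param} and multiplies $h$ by $(n^{-1}\tau n)^{-1}F(\tau)$.
By Lang--Steinberg for $F\circ\operatorname{ad}(n)$ on $T$, we can arrange that $h=1$.
\end{proof}

\subsection{Curves in the boundary}

For $1\le i\le r$, consider the curve $C_i=\bigcap_{j\neq i}D_j\cong\Xb(s_i)$.
The group $G^F$ preserves each $D_j$ and is transitive on the components of $C_i$.
So the intersection number
\[
m_{ij}=D_j\cdot C=\deg\mO(D_j)|_C
\]
is the same for all components $C$ of $C_i$.

\begin{lemma}\label{negative}
Let $J=F\cdot s_i$. If $s_j\notin J$ is joined to an element of $J$ in the Dynkin diagram, then $m_{ij}<0$.
\end{lemma}

\begin{proof}
Take for $C$ the component through the base point $B\in X^F$.
On $C$ the coordinates $x_{j-1}$ and $x_j$ agree.
They define a morphism $\xi\colon C\to P_J/B$ whose image contains $P_J^F/B^F$.

The diagonal in $X\times_{G/P_{\{s_j\}}}X$ is a divisor whose normal bundle is the relative tangent bundle $\mathcal T$ of $\pi_{s_j}$.
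Its pullback to $\Xb(w)$ under $(x_{j-1},x_j)$ is an invariant effective divisor with support $D_j$, hence a positive multiple of $D_j$.
So $m_{ij}$ has the same sign as $\deg\xi^*\mathcal T$.

The homogeneous line bundle $\mathcal T$ has degree $\langle\alpha_{s_j},\alpha_u^\vee\rangle$ on the fibres of $\pi_u$.
For $u\in J$ this number is at most $0$, and by assumption the set $K\subset J$ on which it vanishes is a proper subset.
Hence $\mathcal T^{-1}|_{P_J/B}$ is the pullback of an ample line bundle on $P_J/P_K$ (see \cite[II.4.4]{Jantzen}).
The composite $C\to P_J/P_K$ is not constant, because the representative in $P_J^F$ of the longest element does not lie in $P_K$.
Thus $\deg\xi^*\mathcal T<0$.
\end{proof}

\subsection{The general case}\label{sec:general}

\begin{proof}[Proof of Proposition~\ref{propB}]
Let $f$ be a unit on $X(w)$.
For $b\in X^F$, write $D_j(b)$ and $C_i(b)$ for the components of $D_j$ and $C_i$ through $b$.
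Every component of $D_j$ is of this form.
Define
\[
a_j\colon X^F\to\Z,\qquad a_j(b)=\operatorname{ord}_{D_j(b)}(f).
\]
For $j\neq i$, the curve $C_i(b)$ lies in $D_j(b)$ and is disjoint from the other components of $D_j$.
This has two consequences for $j\neq i$:
\begin{enumerate}
\item[(a)] the function $a_j$ is constant on $C_i(b)\cap X^F$;
\item[(b)] the part of $\divi(f)$ supported on $D_j$ has degree $m_{ij}a_j(b)$ on $C_i(b)$.
\end{enumerate}
If $a_i$ is constant, then (b) also holds for $j=i$, since that part of $\divi(f)$ is then $a_iD_i$.

We claim that \emph{if $a_i$ is constant and $m_{ij}\neq0$, then $a_j$ is constant}.
As $\divi(f)$ has degree zero on $C_i(b)$, (b) gives
\[
\sum_{k=1}^r m_{ik}\,a_k(b)=0\qquad\text{for all }b\in X^F.
\]
By (a), every $a_k$ with $k\neq j$ is constant on each set $C_j(b)\cap X^F$.
The relation shows that the same is true of $a_j$.
Together with (a), this says that $a_j$ is constant on $C_k(b)\cap X^F$ for all $k$ and all $b$.
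In other words, as a function on $G^F$, it is right invariant under $P_{F\cdot s_k}^F$ for every $k$.
These subgroups generate $G^F$ because $w$ has full $F$-support, and the claim follows.

Call an orbit $J\in S_F$ \emph{good} if $a_j$ is constant for every $j$ with $s_j\in J$.
Since $w$ is not $F$-Coxeter, some orbit occurs at least twice in $w$.
This orbit is good: deleting one of its letters leaves a word of full $F$-support, so the corresponding $D_j$ is irreducible.
Now let $J$ be good, and let $J'\neq J$ be an orbit joined to $J$ by an edge.
Applying powers of $F$ to that edge, we see that every element of $J'$ is joined to an element of $J$.
Choose $i$ with $s_i\in J$. Lemma~\ref{negative} and the claim show that $J'$ is good.
As the Dynkin diagram is connected, all orbits are good.

Hence $\divi(f)$ is $G^F$-invariant.
The invariant unit $\prod_{g\in G^F}g^*f$ therefore has divisor $|G^F|\divi(f)$, and it is constant by Lemma~\ref{invariant}.
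So $\divi(f)=0$, and $f$ is constant.
\end{proof}

\section{Rational Picard group}\label{sec:pic}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Write $t=F(s)$ and $v=s_1\cdots s_n$. The word $vt$ has full $F$-support, like $w=svt$.
A point of $\Xb(w)$ is given by $(y,x_0,\dots,x_n)$ subject to
\[
\pi_s(y)=\pi_s(x_0),\qquad \pi_{s_j}(x_{j-1})=\pi_{s_j}(x_j)\quad(1\le j\le n),\qquad \pi_t(x_n)=\pi_t(F(y)).
\]
The first condition implies $\pi_t(F(y))=\pi_t(F(x_0))$, so we may replace $y$ by $x_0$ in the last one.
Thus $\Xb(w)=X\times_{G/P_{\{s\}}}\Xb(vt)$ is an equivariant, Zariski locally trivial $\Pro^1$-bundle over $\Xb(vt)$.
Pullback and the degree on fibres give an exact sequence $0\to\Pic(\Xb(vt))\to\Pic(\Xb(w))\to\Z\to0$, with trivial action on $\Z$.
Hence
\begin{equation}\label{bundle}
\Pic(\Xb(w))_{\Ql}\cong\Pic(\Xb(vt))_{\Ql}\oplus\1.
\end{equation}

Put $R=\bigoplus_{j=1}^n i_{I(v^{(j)}t)}$.
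Since $s$ and $t$ lie in the same orbit, \eqref{boundary} gives
\[
\Div_\partial(w)_{\Ql}\cong\1\oplus R\oplus\1,\qquad \Div_\partial(vt)_{\Ql}\cong R\oplus i_{I(v)}.
\]
For the same reason $w$ is not $F$-Coxeter.
By Proposition~\ref{propB}, the first term of \eqref{sequence} vanishes, so $\Pic(\Xb(w))_{\Ql}\cong\Pic(X(w))_{\Ql}\oplus\1\oplus R\oplus\1$.
Comparing with \eqref{bundle}, we obtain
\begin{equation}\label{master}
\Pic(\Xb(vt))_{\Ql}\cong\Pic(X(w))_{\Ql}\oplus\1\oplus R.
\end{equation}

Suppose that $\CH^1(X(vt),1)_{\Ql}=0$, that is, $X(vt)$ has only constant units.
By Proposition~\ref{propB}, this holds whenever $vt$ is not $F$-Coxeter.
Then \eqref{sequence} for $vt$ gives
\[
\Pic(\Xb(vt))_{\Ql}\cong\Pic(X(vt))_{\Ql}\oplus R\oplus i_{I(v)}.
\]
Substituting this in \eqref{master} and cancelling $\1\oplus R$ proves the first part.

If $vt$ is $F$-Coxeter, then the orbits of $s_1,\dots,s_n$ run through $S_F\setminus\{F\cdot s\}$ exactly once, so
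\[
R=\bigoplus_{J\in S_F\setminus\{F\cdot s\}}i_{\varphi^{-1}(S_F\setminus\{J\})}.
\]
Moreover $\Xb(vt)\cong\overline{X(vt)}$ by Remark~\ref{closure}. So \eqref{master} is the second part.
\end{proof}

\begin{rem}
The statement in \cite{Bar} also records that the hypotheses of the first part hold if the $B^F$-fixed part of $H^1_{\mathrm{\acute et}}(X(vt),\Ql)$ vanishes.
The hypothesis on $X(w)$ always holds, by Proposition~\ref{propB}.
For the other one, let $M=\mO(X(vt))^\times/\F^\times$, a free abelian group of finite rank.
The Kummer sequence embeds $M_{\Ql}$ equivariantly in $H^1_{\mathrm{\acute et}}(X(vt),\Ql(1))$, so $M_{\Ql}^{B^F}=0$.
By \eqref{boundary} and \eqref{sequence}, every irreducible constituent of $M_{\Ql}$ occurs in some $i_I$, and so has a nonzero $B^F$-fixed vector.
Hence $M=0$.
\end{rem}

\begin{rem}
A Coxeter variety does have nonconstant units, since its quotient by $U^F$ is a torus \cite[Corollary 2.7]{Lus}.
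So for every pair $(s,v)$ in Theorem~\ref{thmA}, exactly one of the two parts applies.
In particular, the recursion needs no extra assumption when $vF(s)$ is a non-Coxeter element of minimal length in its $F$-conjugacy class, a case left conditional in \cite[Section 4.5]{Bar}.
\end{rem}

\end{document}
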